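\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hahn}[2]{{#1}(\!(t^{#2})\!)}

\title{A short proof of the classification of Tits $p$-indexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Clercq and Garibaldi determined which Tits indexes occur over fields all of whose finite extensions have degree a power of $p$. We give a short proof of their classification that treats classical and exceptional groups alike and does not depend on the characteristic. Indexes are excluded by counting orbits of Weyl groups, and the remaining ones are realized by one construction, whose hypothesis is checked by hand in the root lattice. No cohomological or motivic invariants are used.
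\end{abstract}

\maketitle

A field is \emph{$p$-special} if each of its finite extensions has degree a power of the prime $p$. Every field has a \emph{$p$-special closure}, that is, a $p$-special algebraic extension whose finite subextensions have degree prime to $p$ \cite[\S101.B]{EKM}. The \emph{Tits $p$-index} of a semisimple group is its Tits index over such a closure. De Clercq \cite{DC} showed that the $p$-indexes over field extensions govern motivic equivalence modulo $p$. De Clercq and Garibaldi \cite{DG} then determined, type by type, which entries of Tits's list \cite{Ti} of indexes of absolutely simple groups are $p$-indexes.

Their classification can be put in one statement. Write an index as $(\Delta,\Gamma,\Delta_0)$, where $\Delta$ is the Dynkin diagram, $\Gamma\subseteq\Aut(\Delta)$ is the image of the $*$-action, and $\Delta_0$ is the set of vertices that are not distinguished. Call a connected component of $\Delta_0$ \emph{inner} if its stabilizer in $\Gamma$ fixes it pointwise.

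\begin{thm}[De Clercq--Garibaldi]\label{main}
For a prime $p$ and an entry $(\Delta,\Gamma,\Delta_0)$ of Tits's list, the following are equivalent:
\begin{enumerate}
\item It is the index of a group over some $p$-special field.
\item $\Gamma$ is a $p$-group, and every inner component of $\Delta_0$ satisfies the condition in Table~\ref{primes}.
\item For every field $k$, it is the index of a group over a $p$-special field containing $k$.
\end{enumerate}
\end{thm}

\begin{table}[hbt]
\begin{tabular}{c|c|c}
component & condition & sizes of some Weyl orbits (\S\ref{necessity})\\ \hline
$A_{m-1}$ & $m$ is a power of $p$ & $\binom{m}{i}$ for $0<i<m$\\
$B_m$, $C_m$ & $p=2$ & $2^m$\\
$D_m$ & $p=2$ & $2^{m-1}$\\
$G_2$ & $p=2$ & $6$\\
$F_4$ & $p=2$ or $3$ & $24$\\
$E_6$ & $p=3$ & $27$\\
$E_7$ & $p=2$ & $56$ and $576$\\
$E_8$ & $p=2$, $3$ or $5$ & $240$
\end{tabular}
\caption{Inner components of a $p$-index}\label{primes}
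\end{table}

The proof in \cite{DG} handles the classical groups by means of hermitian forms and a construction of Tignol. For the exceptional groups it draws on the Rost invariant, Albert algebras, computations with the $J$-invariant \cite[\S10]{GPS}, the study of outer forms of $E_6$ in \cite{GPe}, a surjectivity theorem for $E_7$-torsors \cite[12.13]{Ga}, and reduction to characteristic zero. The aim of this article is to replace all of these by one argument. Like \cite{DG}, we take as known that every index appears in Tits's list. Beyond that we use only textbook facts on reductive groups, root systems and valued fields. The descriptions of indexes by cohomological invariants in \cite{DG}, and the criteria for motivic equivalence deduced there, are separate results that we do not revisit.

The ideas in our construction (Proposition~\ref{criterion}) have earlier sources. When $\Gamma=1$ and the characteristic is not $p$, it amounts to a criterion of Ofek for the existence of anisotropic torsors, applied to a Levi subgroup; see \cite{Of} and the formulation by Gu, Ofek and Yu \cite[Lemma~4.2]{GOY}. That work concerns essential dimension and relies on the theory of loop torsors of Gille and Pianzola \cite{GiP}, who also describe the Tits indexes of such torsors. We give a direct proof that includes outer forms and characteristic $p$. It combines the power series fields of Tignol's construction \cite[\S3]{DG} with the fixed point method of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}, in a valuative form similar to the one in \cite[\S3]{ORS}. Generic torsors were used by Petrov and Stavrova \cite{PS}, together with the $J$-invariant, to realize the exceptional indexes of inner type. The main point of the present article is that a lattice criterion reaches \emph{every} $p$-index, and that it is easy to verify.

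\section{Generalities}

\subsection{Notation \cite{Bou}}
Let $\Phi$ be the root system with basis $\Delta$, let $Q$ be its root lattice, and give $Q\otimes\RR$ an inner product invariant under $\Aut(\Phi)$. We write $V_0$ for the real span of $\Delta_0$, $\Phi_0$ for the root system $\Phi\cap V_0$, and $W_0$ for the Weyl group of $\Phi_0$. The group $W_0\rtimes\Gamma$ acts on $Q$ and preserves $V_0$. Simple roots $\alpha_i$ are numbered as in \cite{Bou}.

\subsection{The list of indexes \cite[Table~II]{Ti}}\label{list}
Quasi-split indexes ($\Delta_0=\emptyset$) occur for all types, and satisfy condition (2) exactly when $\Gamma$ is a $p$-group. Tables~\ref{classical.table} and \ref{exceptional.table} give, up to isomorphism, the other entries of Tits's list and record when they satisfy (2). The outcome is the list of $p$-indexes in \cite{DG}.

For the classical types, the distinguished vertices are the $\Gamma$-orbits of $d,2d,\dots,rd$, for integers $d\ge1$ and $r\ge0$. The components of $\Delta_0$ are inner of type $A_{d-1}$, except for those beyond the vertex $rd$ (in the middle of the diagram, for type ${}^2\!A_n$). For ${}^2\!A_n$ with $r=0$ the index does not depend on $d$, and we take $d=1$.

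\begin{table}[hbt]
\begin{tabular}{c|l|l}
type & restrictions in Tits's list & condition (2), if $\Delta_0\ne\emptyset$\\ \hline
${}^1\!A_n$ & $(r+1)d=n+1$ & $d$ is a power of $p$\\
${}^2\!A_n$ & $d\mid n+1$, \ $2rd\le n+1$ & $p=2$, $d$ is a power of $2$\\
$B_n$ & $d=1$, \ $r\le n$ & $p=2$\\
$C_n$ & $d=2^a\mid 2n$, \ $rd\le n$, \ $r=n$ if $d=1$ & $p=2$\\
${}^1\!D_n$ & $d=2^a\mid 2n$, \ $rd\le n$, \ $rd\ne n-1$ & $p=2$\\
${}^2\!D_n$ & $d=2^a\mid 2n$, \ $rd\le n-1$ & $p=2$
\end{tabular}
\caption{Indexes of classical type}\label{classical.table}
\end{table}

For the exceptional types, the $\Gamma$-stable set $\Delta_0$ is determined by its type, with the convention that $3A_1\subset E_7$ means $\{\alpha_2,\alpha_5,\alpha_7\}$. The components that are not inner are the connected $\Delta_0$ in types ${}^3\!D_4$, ${}^6\!D_4$ and ${}^2\!E_6$.

\begin{table}[hbt]
\small
\begin{tabular}{c|l|l|l|l}
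type & $p=2$ & $p=3$ & $p=5$ & no $p$\\ \hline
$G_2$ & $G_2$ &&&\\
${}^3\!D_4$ && $D_4$ && $3A_1$\\
${}^6\!D_4$ &&&& $3A_1$, $D_4$\\
$F_4$ & $B_3$, $F_4$ & $F_4$ &&\\
${}^1\!E_6$ & $D_4$ & $2A_2$, $E_6$ &&\\
${}^2\!E_6$ & $A_3$, $D_4$, $A_5$, $E_6$ &&& $2A_2$\\
$E_7$ & $3A_1$, $D_4$, $D_4{+}A_1$, $D_5{+}A_1$, $D_6$, $E_7$ & $E_6$ &&\\
$E_8$ & $D_4$, $D_6$, $D_7$, $E_7$, $E_8$ & $E_6$, $E_8$ & $E_8$ &
\end{tabular}
\caption{The nonempty $\Delta_0$ of exceptional type, sorted by the primes for which condition (2) holds}\label{exceptional.table}
\end{table}

\subsection{Which indexes are excluded?}\label{necessity}
The implication (3)$\Rightarrow$(1) of Theorem~\ref{main} is trivial. The next one comes from the Galois action on a maximal torus.

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)}]
Over a $p$-special field every finite Galois group is a $p$-group, so $\Gamma$ is one. A maximal torus of the semisimple anisotropic kernel is anisotropic. Hence the Galois group acts on its real character space $V_0$ through a $p$-group $\Pi$ that fixes no nonzero vector. The elements of $\Pi$ are induced by elements of $W_0\rtimes\Gamma$.

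Let $\Theta$ be an inner component of $\Delta_0$, with span $V_\Theta$. The stabilizer $\Pi_\Theta$ of $V_\Theta$ in $\Pi$ acts on $V_\Theta$ through the Weyl group $W(\Theta)$. It fixes no nonzero $v\in V_\Theta$, for otherwise $\sum_{g\in\Pi/\Pi_\Theta}gv$, a sum of pairwise orthogonal nonzero vectors, would be fixed by $\Pi$. Therefore $p$ divides the size of every $W(\Theta)$-orbit in $V_\Theta\setminus\{0\}$.

The last column of Table~\ref{primes} lists sizes of orbits of fundamental weights. Their divisibility by $p$ gives the stated condition, except that $p=3$ remains possible for $G_2$. In that case the group itself has type $G_2$, so it is the automorphism group of an octonion algebra \cite[25.14]{KMRT}. Such an algebra is either split or a division algebra, and a division algebra contains quadratic field extensions. Over a $3$-special field the group is therefore split.
\end{proof}

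\subsection{Admissible subgroups}
For a group $\Pi$ acting on a lattice $M$, put $I_\Pi M=\sum_{g\in\Pi}(1-g)M$.

\begin{defn}
A $p$-subgroup $\Pi$ of $W_0\rtimes\Gamma$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\Pi$ fixes no nonzero vector of $V_0$, and
\item[(A2)] no root of $\Phi_0$ lies in $I_\Pi Q$.
\end{enumerate}
\end{defn}

We do not require $\Pi$ to map onto $\Gamma$.

\begin{prop}\label{criterion}
Let $\Gamma$ be a $p$-group of automorphisms of a Dynkin diagram $\Delta$, and let $\Delta_0\subseteq\Delta$ be $\Gamma$-stable. If $W_0\rtimes\Gamma$ has an admissible $p$-subgroup, then every field $k$ is contained in a $p$-special field over which there is a semisimple group of index $(\Delta,\Gamma,\Delta_0)$.
\end{prop}

The proposition is proved in \S\ref{construction}. It reduces the remaining implication (2)$\Rightarrow$(3) to exhibiting an admissible subgroup for each index that satisfies (2). If $\Delta_0=\emptyset$, the trivial subgroup is admissible. The other indexes are treated in \S\ref{classical} and \S\ref{exceptional}.

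\section{The $p$-indexes of classical groups}\label{classical}

Fix an index from Table~\ref{classical.table} that satisfies (2) and has $\Delta_0\ne\emptyset$. We use the usual coordinates: $e_1,\dots,e_{n+1}$ for $A_n$, and $e_1,\dots,e_n$ otherwise. Call the sets $\{(j-1)d+1,\dots,jd\}$ with $1\le j\le r$ \emph{blocks}. For ${}^1\!A_n$ we also allow $j=r+1$, and for ${}^2\!A_n$ the images of blocks under $i\mapsto n+2-i$ also count as blocks. The remaining subscripts form the \emph{core}. Then $\Phi_0$ consists of the roots $e_i-e_j$ with $i,j$ in the same block and the roots that involve only core coordinates.

The coordinates of a vector of $V_0$ sum to zero on each block. So (A1) holds if every $\Pi$-fixed vector is constant on each block and zero on the core.

To check (A2) in types $A$, $C$ and $D$ we use \emph{labels}, meaning the values of a homomorphism $\ell$ from $\bigoplus\Z e_i$ to an abelian group. Let $\Omega$ be the set of the $e_i$ in type $A$ and of the $\pm e_i$ in types $C$ and $D$, so that each root is a difference of two elements of $\Omega$. Say that $g$ \emph{shifts the labels} if $\ell(g\omega)-\ell(\omega)$ is the same for all $\omega\in\Omega$. Then $\ell$ vanishes on $(1-g)Q$. Thus (A2) holds if all elements of $\Pi$ shift the labels and $\ell$ vanishes on no root of $\Phi_0$.

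\subsection{Type ${}^1\!A_n$}
The core is empty. Label the $e_i$ of each block bijectively by $\Z/d\Z$, and let $\Pi=\Z/d\Z$ permute each block by translating its labels. This subgroup is admissible by the two preceding observations.

\subsection{Type ${}^2\!A_n$}
Let $J$ be a subgroup of order $d$ in a large elementary abelian $2$-group. Label each block bijectively by $J$, giving the same label to $e_i$ and $e_{n+2-i}$. The size of the core is a multiple of $d$; label the core bijectively by a union of cosets of $J$. Then $\ell$ vanishes on no root of $\Phi_0$, and $J$ embeds in $W_0$ by translating the labels within each block and within the core.

Define $\tau e_i=-e_i$ for $i$ in the core, and $\tau e_i=-e_{n+2-i}$ otherwise. The involution $\tau$ differs from the diagram automorphism by a permutation of the core, so it lies in $W_0\rtimes\Gamma$. It preserves $\ell$ and commutes with $J$. Vectors fixed by $J$ are constant on blocks and vectors fixed by $\tau$ vanish on the core, so $J\times\langle\tau\rangle$ is admissible.

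\subsection{Types $B_n$ and $D_n$ with $d=1$}
Let $\Pi$ consist of the sign changes of core coordinates that lie in $W_0$: all of them in type $B$, and those changing an even number of signs in type $D$. In type $D$ the core has at least two elements, because $\Delta_0\neq\emptyset$. So (A1) holds in both types. The group $I_\Pi Q$ lies in $2\Z^n$, which contains no root, so (A2) holds as well.

\subsection{Types $C_n$ and $D_n$ with $d\ge2$}
Let $m=n-rd$ be the size of the core; note that $d$ divides $2m$. Put $\Lambda=(\Z/4\Z)^s$ with $s$ large. Choose a subgroup $J\subseteq2\Lambda$ of order $d$ and a nonzero $c\in J$. Let $\Sigma$ be a union of $2m/d$ cosets of $J$ inside $\{x\in\Lambda: 2x=c\}$. For $x\in\Sigma$ we have $-x=x+c$, so $\Sigma$ consists of $m$ pairs $\{x,-x\}$. We may therefore choose $\ell$ to map the $2m$ vectors $\pm e_i$ of the core bijectively onto $\Sigma$, and the $e_i$ of each block bijectively onto $J$. Then $\ell$ vanishes on no root of $\Phi_0$.

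Translating labels defines an action of $J$ by permutations of each block and signed permutations of the core. As $2J=0$, this action shifts the labels on all of $\Omega$. It is transitive on each block, and $c$ acts as $-1$ on the core. So $J$ is admissible provided that it lies in $W_0\rtimes\Gamma$.

For $C_n$ and ${}^2\!D_n$, that group contains all signed permutations of the core. For ${}^1\!D_n$, it contains those that are even as permutations of the $2m$ vectors $\pm e_i$. A nonzero element of $J$ acts on these vectors as a product of $m$ transpositions, so we are done unless the type is ${}^1\!D_n$ and $m$ is odd.

In that case $d=2$ and $m\ge3$. Make the above construction on the first $n-2$ coordinates, and put $\ell(e_{n-1})=0$ and $\ell(e_n)=c$. For distinct $i,j$ in the core we still have $\ell(e_i)\ne\pm\ell(e_j)$, so $\ell$ vanishes on no root of $\Phi_0$. Let $\sigma$ act as $c$ on the first $n-2$ coordinates and by $e_{n-1}\mapsto e_n\mapsto-e_{n-1}$ on the last two. It has order $4$ and shifts the labels by $c$. On the vectors $\pm e_i$ of the core it is a product of $m-2$ transpositions and a $4$-cycle, so $\sigma\in W_0$. Its fixed vectors are constant on blocks and zero on the core. Hence $\langle\sigma\rangle$ is admissible.

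\section{The generic construction}\label{construction}

We now prove Proposition~\ref{criterion}. Torsors are taken in the fppf topology. By a \emph{projective $H$-scheme} we mean a projective scheme $X$ with an action of $H$ and an $H$-linearized ample line bundle. Its twist ${}_\xi X$ by an $H$-torsor $\xi$ is again projective, and the rational points of the twist correspond to the equivariant morphisms $\xi\to X$.

For a field $K$ and a totally ordered abelian group $Z$, let $\hahn{K}{Z}$ be the field of series $\sum_{z\in Z}a_zt^z$ with well-ordered support. It carries a valuation with value group $Z$ and residue field $K$. It is maximally complete, so the degree of each finite extension is the product of the ramification index $e$ and the residue degree $f$ \cite[Ch.~2]{Sch}. The following observation is the starting point of Tignol's construction in \cite[\S3]{DG}.

\begin{lem}\label{special}
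If $K$ is $p$-special and $Z$ is a $\Z_{(p)}$-module, then $\hahn{K}{Z}$ is $p$-special.
\end{lem}

\begin{proof}
For a finite extension, $f$ is a power of $p$ by hypothesis. Its value group $Z'$ is torsion-free, and $Z=qZ$ for each prime $q\ne p$. So $Z'/Z$ has no $q$-torsion, and $e$ is a power of $p$ too.
\end{proof}

Below, $\Z_{(p)}^s$ is ordered lexicographically.

\begin{lem}\label{fixed}
Let $K$ be $p$-special and let $\mu=\Spec K[\Lambda]$, where $\Lambda$ is a finite abelian $p$-group. There are a $p$-special field $F\supseteq K$ and a $\mu$-torsor $\eta$ over $F$ with the following property. If $Y$ is a projective $\mu$-scheme over $K$ and ${}_\eta Y$ has an $F$-point, then $Y$ has a $K$-point fixed by the group scheme $\mu$.
\end{lem}

\begin{proof}
Choose a surjection $\pi\colon Z=\Z_{(p)}^s\to\Lambda$, and put $F'=\hahn{K}{Z}$ and $F=\hahn{K}{\ker\pi}$. The field $F$ is $p$-special by Lemma~\ref{special}. Grade $F'$ by $\Lambda$, the component of degree $\lambda$ being the set of series supported in $\pi^{-1}(\lambda)$. This component equals $t^zF$ for any $z\in\pi^{-1}(\lambda)$, so the grading makes $\eta=\Spec F'$ a $\mu$-torsor over $F$. The valuation ring $\cO$ of $F'$ is a graded subring, so $\mu$ acts on $\Spec\cO$. The closed point is fixed, because the residue map $\cO\to K$ kills the components of nonzero degree.

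An $F$-point of ${}_\eta Y$ is an equivariant $K$-morphism $\Spec F'\to Y$. By the valuative criterion it extends to $\Spec\cO\to Y$. The extension is equivariant, since $Y$ is separated and $\cO[\Lambda]\to F'[\Lambda]$ is injective. The image of the closed point is the required fixed point.
\end{proof}

Let $H$ be a smooth affine $k$-group, embed it in some $\GL_m$, and put $U=\GL_m/H$. This variety is smooth and geometrically integral. Let $K_H$ be a $p$-special closure of $k(U)$. The \emph{generic torsor} $\xi_H$ is the pullback of $\GL_m\to U$ to $K_H$.

Suppose that $H/H^\circ$ is a constant $p$-group. Then $k(\GL_m/H^\circ)$ is a Galois extension of $k(U)$ with this group, and for degree reasons it is linearly disjoint from $K_H$. Thus
\begin{equation}\label{onto}
\text{the homomorphism $\Gal(K_H)\to H/H^\circ$ defined by $\xi_H$ is onto.}
\tag{$*$}
\end{equation}
We also need a standard specialization property of generic torsors.

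\begin{lem}\label{generic}
Let $X$ be a projective $H$-scheme over $k$. If its twist by $\xi_H$ has a $K_H$-point, then ${}_\theta X$ has an $F$-point for every $H$-torsor $\theta$ over every $p$-special field $F\supseteq k$.
\end{lem}

\begin{proof}
Let $\mathcal X\to U$ be the twist of $X$ by $\GL_m\to U$. By hypothesis, its generic fiber has a point over a finite extension $k'$ of $k(U)$ of degree prime to $p$. It then has a point over every $p$-special field $F'\supseteq k(U)$. Indeed, the $F'$-algebra $k'\otimes_{k(U)}F'$ has a residue field of degree prime to $p$, which must be $F'$.

By Hilbert's Theorem 90, $\theta$ is the fiber of $\GL_m\to U$ over some $u\in U(F)$. The completed local ring of $U_F$ at $u$ is $F[[t_1,\dots,t_s]]$. It embeds, by a local homomorphism, in the valuation ring $\cO$ of $F'=\hahn{F}{Z}$, where $Z=\Z_{(p)}^s$. This gives a morphism $\Spec\cO\to U$ that sends the generic point to the generic point and restricts to $u$ on the closed point. As $F'$ is $p$-special, the first paragraph lifts $\Spec F'\to U$ to $\mathcal X$. The lift extends to $\Spec\cO$ by properness, and the closed point gives an $F$-point of $\mathcal X_u={}_\theta X$.
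\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $G$ be the split adjoint $k$-group with diagram $\Delta$. Fix a pinning, so that $\Gamma$ acts on $G$. The maximal torus $T$ of the pinning has character group $Q$. Let $P$ be the standard parabolic subgroup whose Levi subgroup $L\supseteq T$ has root system $\Phi_0$, and put $H=L\rtimes\Gamma$. Let $X$ be the scheme of proper parabolic subgroups of $L$. It is a disjoint union of flag varieties of $L$, and its anticanonical bundle makes it a projective $H$-scheme.

Twist $G$, $P$, $L$ and $X$ by $\xi=\xi_H$. By \eqref{onto}, the $*$-action of ${}_\xi G$ has image $\Gamma$. If ${}_\xi X$ has no rational point, then ${}_\xi L$ has no proper parabolic subgroup over $K_H$. Then ${}_\xi P$ is a minimal parabolic subgroup \cite[\S4]{BT}, and ${}_\xi G$ has index $(\Delta,\Gamma,\Delta_0)$. By Lemma~\ref{generic}, it therefore suffices to find one $H$-torsor $\theta$ over a $p$-special field such that ${}_\theta X$ has no rational point. We construct it from an admissible subgroup $\Pi$.

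\smallskip
\emph{A finite subgroup of $T$.}
For $\alpha\in\Phi_0$ we have $\sum_{g\in\Pi}g\alpha=0$ by (A1), so $|\Pi|\alpha\in I_\Pi Q$. By (A2), the image of $\alpha$ in $Q/I_\Pi Q$ is thus a nonzero element of the $p$-primary torsion subgroup $\Lambda$. This subgroup is a direct summand. Projecting onto it gives a $\Pi$-invariant surjection $Q\to\Lambda$ that vanishes on no root of $\Phi_0$. Dually, we obtain a subgroup scheme $\mu=\Spec k[\Lambda]$ of $T$, fixed pointwise by $\Pi$, on which no root of $L$ is trivial.

Each Bruhat cell of $X$ is $T$-equivariantly isomorphic to a representation of $T$ whose weights are roots of $L$. So $\mu$ fixes only the origin of each cell. In other words, over any extension of $k$, the $\mu$-fixed points of $X$ are the proper parabolic subgroups of $L$ that contain $T$, and these are defined over $k$. None of them is fixed by $\Pi$, because the sum of the roots of its unipotent radical would be a nonzero $\Pi$-fixed vector of $V_0$.

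\smallskip
\emph{The torsor.}
The normalizer of $T$ in $H$ is an extension of $W_0\rtimes\Gamma$ by $T$. Let $N$ be the preimage of $\Pi$ in it. Then $N$ is smooth, $N/N^\circ=\Pi$, and $\mu$ is central in $N$. Hence $\mu$ acts on the twist $Y$ of $X$ by the generic torsor $\xi_N$, over the field $K=K_N$. Over a separable closure of $K$, the $\mu$-fixed points of $Y$ are those of $X$. The group $\Gal(K)$ permutes them through $\Gal(K)\to\Pi$, which is onto by \eqref{onto}. So $Y$ has no $\mu$-fixed $K$-point.

Take $F$ and $\eta$ as in Lemma~\ref{fixed}; then ${}_\eta Y$ has no $F$-point. Let $\theta$ be the $H$-torsor induced from $\eta\times(\xi_N)_F$ by the multiplication map $\mu\times N\to H$, which is a homomorphism since $\mu$ is central in $N$. Then ${}_\theta X={}_\eta Y$, so $\theta$ is as required.
\end{proof}

\section{The $p$-indexes of exceptional groups}\label{exceptional}

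It remains to find admissible subgroups for the columns $p=2,3,5$ of Table~\ref{exceptional.table}. Scale the inner product so that the long roots of $\Phi$ have squared length $2$. Let $M$ be the orthogonal projection of $Q$ to $V_0$; it lies in the weight lattice of $\Phi_0$. The projection commutes with $W_0\rtimes\Gamma$ and fixes $\Phi_0$, so (A2) holds as soon as $I_\Pi M$ contains no root.

In types $E_6$ and $E_7$ we use the vectors
\[
u_6=\tfrac13(\alpha_1-\alpha_3+\alpha_5-\alpha_6)
\qquad\text{and}\qquad
u_7=\tfrac12(\alpha_2+\alpha_5+\alpha_7),
\]
respectively. Each has integral inner product with all the simple roots. So when it lies in $V_0$, it has integral inner product with every element of $M$.

\subsection{All cases except $D_5+A_1$ and $D_7$}
We first find $\sigma\in W_0\rtimes\Gamma$ of order $p$ with no nonzero fixed vector in $V_0$.

For $p=2$, we take an element acting as $-1$ on $V_0$; such elements are also used to build torsors in \cite{CS}. For $A_3$, $A_5$ and $E_6$ in ${}^2\!E_6$, it is the product of the longest element of $W_0$ with the diagram automorphism. In the other cases it is the longest element itself.

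For $p=3$ or $5$ and $\Gamma=1$, the system $\Phi_0$ has a subsystem of full rank that is a sum of copies of $A_{p-1}$:
\[
2A_2\subseteq 2A_2,\quad 2A_2\subset F_4,\quad 3A_2\subset E_6,\quad 4A_2\subset E_8,\quad 2A_4\subset E_8.
\]
We take a Coxeter element of that subsystem. For ${}^3\!D_4$, view $D_4$ as the long roots of $F_4$, so that $W(F_4)=W(D_4)\rtimes S_3$. The element chosen for $F_4$ has order $3$, so it lies in $W(D_4)\rtimes\Gamma$, and we use it again.

We claim that $\Pi=\langle\sigma\rangle$ is admissible. We have $I_\Pi M=(1-\sigma)M$, so suppose that $(1-\sigma)v$ is a root, with $v\in M$. The eigenvalues of the isometry $\sigma$ on $V_0$ are nontrivial $p$-th roots of unity, whence
\[
0<|v|^2\le\frac{2}{|1-e^{2\pi i/p}|^2}.
\]
This bound is $\frac12$ for $p=2$, it is $\frac23$ for $p=3$, and it is less than $2$ for $p=5$. On the other hand, the least squared length of a nonzero weight is as follows.
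\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
A_1 & A_2,\ G_2 & A_3,\ B_3 & A_5 & D_4,\ D_6,\ F_4 & E_6 & E_7 & E_8\\ \hline
\frac12 & \frac23 & \frac34 & \frac56 & 1 & \frac43 & \frac32 & 2
\end{array}
\]
Comparison with Table~\ref{exceptional.table} leaves two possibilities.
\begin{itemize}
\item $p=2$, $\Delta_0$ is $3A_1$ or $D_4+A_1$ in $E_7$, and $v=\pm\frac12\alpha_i$ with $i\in\{2,5,7\}$. Then $u_7\in V_0$ and $(u_7,v)=\pm\frac12$.
\item $p=3$, $\Delta_0$ is $2A_2$ in $E_6$, and $v$ is a shortest nonzero weight of one of the two components. Then $u_6\in V_0$ and $(u_6,v)\equiv\pm\frac13\pmod{\Z}$.
\end{itemize}
Both contradict $v\in M$, which proves the claim.

\subsection{The cases $D_5+A_1\subset E_7$ and $D_7\subset E_8$}
Here $p=2$. For $D_7$, use the usual coordinates $e_1,\dots,e_7$ on $V_0$. For $D_5+A_1$, use the usual coordinates $e_1,\dots,e_5$ for $D_5$, with $\alpha_2=e_4-e_5$ and $\alpha_5=e_4+e_5$, and put $e_6=\alpha_7$. In both cases, with $m=\dim V_0$,
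\[
M\subseteq\Z^m+\Z h,\qquad\text{where } h=\tfrac12(e_1+\dots+e_m).
\]
For $D_7$ the right side is the weight lattice. For $D_5+A_1$, a weight $v=\sum v_ie_i$ has all $v_i\in\frac12\Z$ and $v_1\equiv\dots\equiv v_5\pmod\Z$. If $v\in M$, then also $v_4+v_6=(u_7,v)\in\Z$, which gives the inclusion.

Let $g_S$ change the signs of the coordinates in a set $S$. Let $\Pi$ be the group of order $4$ whose nontrivial elements are the $g_S$ for the following sets:
\[
\begin{array}{ll}
D_5+A_1: & \{1,2,3,4\},\quad\{1,5,6\},\quad\{2,3,4,5,6\};\\
D_7: & \{1,2,3,4\},\quad\{4,5,6,7\},\quad\{1,2,3,5,6,7\}.
\end{array}
\]
Each set contains an even number of coordinates of the component of type $D$, so $\Pi\subseteq W_0$. The sets cover all the coordinates, so (A1) holds. The map $1-g_S$ sends $\Z^m$ into $2\Z^m$ and $h$ to $\sum_{i\in S}e_i$. Hence every vector of $I_\Pi M$ is integral, and its set of odd coordinates is either empty or one of the three sets. A root has exactly one or two odd coordinates, so (A2) holds.

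This completes the proof of Theorem~\ref{main}.\qed

\medskip
The proof also yields a characterization of $p$-indexes that mentions no list.

\begin{cor}
Let $\Delta$ be a connected Dynkin diagram, $\Gamma$ a subgroup of $\Aut(\Delta)$, and $\Delta_0$ a $\Gamma$-stable subset of $\Delta$. Then $(\Delta,\Gamma,\Delta_0)$ is a Tits $p$-index if and only if $\Gamma$ is a $p$-group and $W_0\rtimes\Gamma$ has an admissible $p$-subgroup.
\end{cor}

\begin{proof}
Sufficiency is Proposition~\ref{criterion}. Conversely, a $p$-index appears in Tits's list and satisfies (2), and we have exhibited an admissible subgroup for every such index.
\end{proof}

\end{document}
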